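\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\usepackage{hyperref}

\def\bM{\mathbb{M}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\diag{\mathrm{diag}}
\def\lm{\prec_{\log}}
\def\tSG{\widetilde{SG}}
\def\tF{\widetilde F}

\begin{document}

\centerline{\LARGE Log-majorizations between spectral geometric and}
\medskip
\centerline{\LARGE R\'enyi means via rank one projections}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $0<\alpha<1$, Hiai found all $p,q>0$ for which the quasi spectral geometric mean $SG_{\alpha,p}$ is
log-majorized by the R\'enyi mean $R_{\alpha,q}$, and all $p,q>0$ for which the reverse holds. We give a short
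proof of this theorem. The second order perturbation calculus of the original proof is replaced by an exact
evaluation at a rank one projection, where both means reduce to scalar power means. The same method reproves
Hiai's companion theorems, for $\alpha>1$ and for a second spectral geometric mean, and answers three of his
questions.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{Sec-1}

A log-majorization between two positive matrices yields an inequality for every unitarily invariant norm, and so
it is a natural way to compare matrix means with equal determinants. The model is Araki's theorem \cite{Ar}, by
which the R\'enyi mean
$R_{\alpha,q}(A,B)=\bigl(A^{{1-\alpha\over2}q}B^{\alpha q}A^{{1-\alpha\over2}q}\bigr)^{1/q}$
increases with $q$ in this order. Its complement for the weighted geometric mean is due to Ando and Hiai
\cite{AH}.

In \cite{Hi} Hiai compared five families of geometric type means. His central result
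\cite[Theorem 3.3]{Hi} locates the quasi spectral geometric mean $SG_{\alpha,p}$ (see Section \ref{Sec-2}) on
Araki's scale. For $0<\alpha<1$ it reads
\begin{align}
SG_{\alpha,p}\lm R_{\alpha,q}&\iff p/q\le\min\{\alpha,1-\alpha\}, \label{F-1.1}\\
R_{\alpha,q}\lm SG_{\alpha,p}&\iff p/q\ge\max\{\alpha,1-\alpha\}, \label{F-1.2}
\end{align}
and the conditions are already necessary for $2\times2$ positive definite matrices. Sufficiency in \eqref{F-1.2} is
due to Gan and Tam \cite{GT}. Sufficiency in \eqref{F-1.1} appeared in \cite{Hi0}, after a special case in
\cite{FS}. The laborious part is necessity. In \cite{Hi} one matrix is rotated through a small angle. A fractional
power, a triple product and two largest eigenvalues are expanded to second order in that angle, using
perturbation formulas from \cite{Hi0}, and two limits are then taken in the coefficients.

Our purpose is to show that none of these expansions is needed. If $P=uu^*$ is a rank one projection, then
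\begin{align}\label{F-1.3}
\|SG_{\alpha,p}(A,P)\|=\<u,A^pu\>^{(1-\alpha)/p},\qquad
\|R_{\alpha,q}(A,P)\|=\<u,A^{(1-\alpha)q}u\>^{1/q}.
\end{align}
Apart from the common exponent $1-\alpha$, these are the power means of orders $p$ and $(1-\alpha)q$ of one
probability distribution. Their order therefore switches at $p/q=1-\alpha$, and exchanging the two variables
gives the other threshold $p/q=\alpha$.

Evaluating spectral geometric means at a rank one projection is not our idea. Seo, Wada and Yamazaki
\cite[Proposition 3.2]{SWY} did so to restrict the exponent in Ando--Hiai type inequalities. What we add is that,
against the R\'enyi mean, this test gives the exact thresholds. For the sufficiency parts of \eqref{F-1.1} and
\eqref{F-1.2} we claim no novelty. We prove them in full, each by one chain of L\"owner--Heinz inequalities, so
that no result of \cite{GT,Hi0,Hi} is assumed.

Section \ref{Sec-2} contains the definitions and two short lemmas. Hiai's theorem is Theorem \ref{T-3.1}, and its
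proof needs nothing beyond Section \ref{Sec-2}. The remainder of Section \ref{Sec-3} recovers
\cite[Theorems 3.4, 3.6, 3.7 and 3.19]{Hi} by the same method. Together with an example in
Appendix \ref{Sec-A}, it also settles \cite[Problems 3.5, 3.8 and 3.20]{Hi}. Section \ref{Sec-4} collects some
remarks.

\section{Preliminaries}\label{Sec-2}

Let $\bM_n^{++}$ denote the positive definite $n\times n$ matrices, $\|\cdot\|$ the operator norm, and $s(A)$
the support projection of $A\ge0$. For $S,T\ge0$ with decreasingly ordered eigenvalues $\lambda_i$, the
relation $S\lm T$ means that $\prod_{i\le k}\lambda_i(S)\le\prod_{i\le k}\lambda_i(T)$ for all $k$ and
$\det S=\det T$. We use two textbook facts (see \cite{Bh}).
\begin{itemize}
\item The \emph{L\"owner--Heinz inequality}: if $0\le S\le T$ and $0<\theta\le1$, then $S^\theta\le T^\theta$.
Whenever we raise an inequality to a power, this is what is being applied.
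\item The antisymmetric tensor power $\wedge^k$ preserves products and real powers of positive definite
matrices, and $\|\wedge^kS\|=\prod_{i\le k}\lambda_i(S)$.
\end{itemize}

Put $S\#_\beta T:=S^{1/2}(S^{-1/2}TS^{-1/2})^\beta S^{1/2}$ for $S>0$, $T\ge0$, $\beta>0$, and
$\#:=\#_{1/2}$. For $\alpha\in(0,\infty)\setminus\{1\}$, $p,q>0$, $A>0$ and $B\ge0$ we consider three means.

(i)\enspace
The \emph{R\'enyi mean} $R_{\alpha,q}(A,B)$, defined in Section \ref{Sec-1}.

(ii)\enspace
The \emph{spectral geometric mean} \cite{FP,LL} and its quasi version,
\[
F_\alpha(A,B):=X^\alpha AX^\alpha\ \ \mbox{with}\ \ X:=A^{-1}\#B,\qquad
SG_{\alpha,p}(A,B):=F_\alpha(A^p,B^p)^{1/p}.
\]

(iii)\enspace
The \emph{second spectral geometric mean} \cite{DTV} and its quasi version,
\[
\tF_\alpha(A,B):=G^{1/2}A^{2(1-\alpha)}G^{1/2}\ \ \mbox{with}\ \ G:=A^{-1}\#_\alpha B,\qquad
\tSG_{\alpha,p}(A,B):=\tF_\alpha(A^p,B^p)^{1/p}.
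\]

For fixed $A>0$, each of them is continuous in $B\ge0$. If $A$ is singular and $s(A)\ge s(B)$, the means are
computed on the range of $A$ and vanish on its kernel. This is the generalized inverse convention of \cite{Hi}.

Since $R_{\alpha,q}(A,B)=R_{\alpha,q/p}(A^p,B^p)^{1/p}$, the validity for all $A,B$ of a log-majorization
between $R_{\alpha,q}$ and $SG_{\alpha,p}$ or $\tSG_{\alpha,p}$ depends only on $\alpha$ and $p/q$. Hence
\emph{we take $p=1$ in all proofs}.

The matrix $X$ is the only positive semidefinite solution of $XAX=B$, because this equation says that
$(A^{1/2}XA^{1/2})^2=A^{1/2}BA^{1/2}$. Let $A,B>0$. Then $B^{-1}\#A=X^{-1}$ and
\begin{align}\label{F-2.1}
F_\alpha(A,B)=X^\alpha AX^\alpha=X^{\alpha-1}BX^{\alpha-1}.
\end{align}
For $0<\alpha<1$ we thus have the symmetry
\begin{align}\label{F-2.2}
F_\alpha(A,B)=F_{1-\alpha}(B,A),\qquad\lambda(R_{\alpha,q}(A,B))=\lambda(R_{1-\alpha,q}(B,A)),
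\end{align}
the second identity holding because $ZZ^*$ and $Z^*Z$ have the same eigenvalues. Also, by definition,
\begin{align}\label{F-2.3}
R_{\alpha,q}(A,B)\le I\iff B^{\alpha q}\le A^{(\alpha-1)q}.
\end{align}

The first lemma is the usual reduction from \cite{Ar,AH}.

\begin{lemma}\label{L-2.1}
Let $\cM,\cN$ be two of the above means with the same $\alpha$. Suppose that $\cN(A,B)\le I$ implies
$\cM(A,B)\le I$ for positive definite $A,B$ of every size. Then $\cM(A,B)\lm\cN(A,B)$ whenever $A,B\ge0$ and
$s(A)\ge s(B)$.
\end{lemma}

\begin{proof}
Let $A,B>0$. Replacing $B$ by $cB$ multiplies both means by $c^\alpha$, so the hypothesis gives
$\|\cM(A,B)\|\le\|\cN(A,B)\|$. Apply this to $\wedge^kA,\wedge^kB$. The means are built from products and
powers, so they commute with $\wedge^k$, and we obtain the $k$th product inequality. Both determinants equal
$(\det A)^{1-\alpha}(\det B)^\alpha$. Continuity extends the result to $B\ge0$, and restriction to the range of $A$
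extends it to singular $A$.
\end{proof}

The second lemma is the rank one evaluation; compare \cite[Section 3]{SWY}.

\begin{lemma}\label{L-2.2}
Let $A>0$, let $P=uu^*$ for a unit vector $u$, and put $m(s):=\<u,A^su\>$. Then
$A^{-1}\#_\beta P=m(1)^{\beta-1}P$ for all $\beta>0$, and
\begin{gather*}
\|F_\alpha(A,P)\|=m(1)^{1-\alpha},\qquad\|R_{\alpha,q}(A,P)\|=m((1-\alpha)q)^{1/q},\\
\|\tF_\alpha(A,P)\|=m(1)^{\alpha-1}m(2-2\alpha).
\end{gather*}
\end{lemma}

\begin{proof}
The matrix $A^{1/2}PA^{1/2}$ has rank one and trace $m(1)$, so its $\beta$th power is
$m(1)^{\beta-1}A^{1/2}PA^{1/2}$. This is the first assertion. The others follow from $PA^sP=m(s)P$ and
$\|A^{s/2}PA^{s/2}\|=m(s)$.
\end{proof}

\section{Log-majorizations}\label{Sec-3}

\subsection{$SG_{\alpha,p}$ and $R_{\alpha,q}$ for $0<\alpha<1$}\label{Sec-3.1}

Here is the main theorem, with both of its parts.

\begin{theorem}[{\cite[Theorem 3.3]{Hi}}]\label{T-3.1}
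Fix $0<\alpha<1$ and $p,q>0$.
\begin{itemize}
\item[(1)] These three statements are equivalent:
\begin{itemize}
\item[(i)] $SG_{\alpha,p}(A,B)\lm R_{\alpha,q}(A,B)$ whenever $A,B\ge0$ and $s(A)\ge s(B)$;
\item[(ii)] the same holds whenever $A,B\in\bM_2^{++}$;
\item[(iii)] $p/q\le\min\{\alpha,1-\alpha\}$.
\end{itemize}
\item[(2)] So are these three:
\begin{itemize}
\item[(i)] $R_{\alpha,q}(A,B)\lm SG_{\alpha,p}(A,B)$ whenever $A,B\ge0$ and $s(A)\ge s(B)$;
\item[(ii)] the same holds whenever $A,B\in\bM_2^{++}$;
\item[(iii)] $p/q\ge\max\{\alpha,1-\alpha\}$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Take $p=1$. In both parts (ii) is a special case of (i).

(ii)$\implies$(iii) in (1) and (2).\enspace
Let $A=\diag(1,x)$ and $u=(1,1)/\sqrt2$. Condition (ii) compares the norms of the two means at $(A,P+\eps I)$,
hence also at $(A,P)$. By Lemma \ref{L-2.2}, as $x\searrow0$,
\[
\|F_\alpha(A,P)\|=\Bigl({1+x\over2}\Bigr)^{1-\alpha}\to2^{-(1-\alpha)},\qquad
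\|R_{\alpha,q}(A,P)\|=\Bigl({1+x^{(1-\alpha)q}\over2}\Bigr)^{1/q}\to2^{-1/q}.
\]
Thus $1/q\le1-\alpha$ in (1), and $1/q\ge1-\alpha$ in (2). By \eqref{F-2.2} the same bounds hold with $\alpha$ in
place of $1-\alpha$.

(iii)$\implies$(i) in (1).\enspace
We check the hypothesis of Lemma \ref{L-2.1}, assuming $\alpha\le1/2$ as \eqref{F-2.2} permits. Let $A,B>0$
and $R_{\alpha,q}(A,B)\le I$. Raising \eqref{F-2.3} to the power $1/(\alpha q)\le1$ gives $B\le A^{1-1/\alpha}$.
Hence
\[
X=A^{-1/2}(A^{1/2}BA^{1/2})^{1/2}A^{-1/2}\le A^{-1/(2\alpha)}.
\]
As $2\alpha\le1$, we get $X^{2\alpha}\le A^{-1}$. So $A\le X^{-2\alpha}$, that is, $F_\alpha(A,B)\le I$.

(iii)$\implies$(i) in (2).\enspace
Let $A,B>0$ and $F_\alpha(A,B)\le I$. By \eqref{F-2.1} we have $B\le X^{2(1-\alpha)}$ and
$X^{2\alpha}\le A^{-1}$. Raise these to the powers $\alpha q\le1$ and $(1-\alpha)q\le1$, respectively:
\[
B^{\alpha q}\le X^{2\alpha(1-\alpha)q}\le A^{(\alpha-1)q}.
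\]
Thus $R_{\alpha,q}(A,B)\le I$, and Lemma \ref{L-2.1} applies.
\end{proof}

The chain used for sufficiency in (1) is the one in \cite{Hi}, and the inequality in (2) is that of
\cite[Theorem 3.7]{GT}. This completes the proof of the main theorem. What follows are further uses of the
method.

\subsection{$SG_{\alpha,p}$ and $R_{\alpha,q}$ for $\alpha>1$}\label{Sec-3.2}

From now on a log-majorization is said to hold \emph{in general} if it holds for all $A,B\ge0$ with
$s(A)\ge s(B)$. We apply Lemma \ref{L-2.2} to the matrix $\diag(1,x)$, $x>0$, and the vector
$u=(\sqrt{1-t},\sqrt t)$, $0\le t\le1$. Then
\begin{align}\label{F-3.1}
m(s)=1-t+tx^s,\qquad{d\over dt}\log m(s)\Big|_{t=0}=x^s-1.
\end{align}
An inequality between products of powers of the $m(s)$ is an equality at $t=0$. It therefore passes to the
logarithmic derivatives at $t=0$.

The next theorem contains \cite[Theorem 3.4]{Hi}. The necessity of $p/q\le\alpha$ answers
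\cite[Problem 3.5]{Hi}, where it was suggested that no restriction might be needed.

\begin{theorem}\label{T-3.2}
Fix $\alpha>1$ and $p,q>0$.
\begin{itemize}
\item[(1)] If $p/q\le\alpha$, then $SG_{\alpha,p}\lm R_{\alpha,q}$ holds in general. Otherwise it fails on
$\bM_2^{++}$.
\item[(2)] $R_{\alpha,q}\lm SG_{\alpha,p}$ fails on $\bM_2^{++}$.
\end{itemize}
\end{theorem}

\begin{proof}
(1)\enspace
Let $\alpha q\ge1$, $A,B>0$ and $R_{\alpha,q}(A,B)\le I$, so that $B\le A^{1-1/\alpha}$ as before. With
$c:=\|F_\alpha(A,B)\|$ we have $A\le cX^{-2\alpha}$, whence $B\le c^{1-1/\alpha}X^{2-2\alpha}$. By
\eqref{F-2.1} this means $c\le c^{1-1/\alpha}$. So $c\le1$, and Lemma \ref{L-2.1} applies. (Bounding a norm by
a smaller power of itself is also the device of \cite[Theorem 3.4]{Hi}.)

Conversely, assume the log-majorization on $\bM_2^{++}$. Take $B=\diag(1,x)$ and $A=(P+\eps I)^{-1}$. Since
$XB^{-1}X=A^{-1}$, Lemma \ref{L-2.2} for the matrix $B^{-1}$ gives $X=B\#A^{-1}\to m(-1)^{-1/2}P$ as
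$\eps\searrow0$. Therefore
\[
F_\alpha(A,B)=X^{\alpha-1}BX^{\alpha-1}\to m(-1)^{1-\alpha}m(1)P,\qquad
R_{\alpha,q}(A,B)\to m(\alpha q)^{1/q}P.
\]
Comparing norms and using \eqref{F-3.1}, we find $(1-\alpha)(x^{-1}-1)+x-1\le(x^{\alpha q}-1)/q$. As
$x\to\infty$ this forces $\alpha q\ge1$.

(2)\enspace
Otherwise Lemma \ref{L-2.2} would give $m((1-\alpha)q)^{1/q}\le m(1)^{1-\alpha}$. For $t=1/2$ and
$x\searrow0$ the left side tends to $\infty$ and the right side to $2^{\alpha-1}$.
\end{proof}

\subsection{$\tSG_{\alpha,p}$ and $R_{\alpha,q}$}\label{Sec-3.3}

The following theorem contains \cite[Theorems 3.6 and 3.7]{Hi}. There the sufficient conditions for
$R_{\alpha,q}\lm\tSG_{\alpha,p}$ are $p/q\ge1$ when $\alpha\le1/2$ and $p/q\ge\alpha$ when $\alpha>1$. Put
\[
q_\alpha:=2\quad\mbox{for $\alpha\le2$},\qquad
q_\alpha:={3\alpha-2\over\alpha(\alpha-1)}\quad\mbox{for $\alpha>2$},
\]
and note that $q_\alpha>1/\alpha$ when $\alpha>1$. In the proof we use that $S\#_\beta T$ is monotone in $S$
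when $0<\beta\le1$ \cite{KA}.

\begin{theorem}\label{T-3.3}
Fix $\alpha\in(0,\infty)\setminus\{1\}$ and $p,q>0$.
\begin{itemize}
\item[(1)] If $\alpha<1$ and $p/q\le\alpha$, then $\tSG_{\alpha,p}\lm R_{\alpha,q}$ holds in general. Otherwise it
fails on $\bM_2^{++}$.
\item[(2)] If $\alpha\notin(1/2,1)$ and $q/p\le q_\alpha$, then $R_{\alpha,q}\lm\tSG_{\alpha,p}$ holds in general.
\item[(3)] If $R_{\alpha,q}\lm\tSG_{\alpha,p}$ holds on $\bM_2^{++}$, then $\alpha\notin(1/2,1)$ and $q/p\le2$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Necessity in (1) and (3).}\enspace
By Lemma \ref{L-2.2} and \eqref{F-3.1}, the logarithmic derivative of
$\|R_{\alpha,q}(A,P)\|/\|\tF_\alpha(A,P)\|$ at $t=0$ is
\begin{align}\label{F-3.2}
\varphi(x):={x^{(1-\alpha)q}-1\over q}+(1-\alpha)(x-1)-\bigl(x^{2(1-\alpha)}-1\bigr).
\end{align}
The log-majorization in (1) gives $\varphi\ge0$. This excludes $\alpha>1$, for then $\varphi(x)\to-\infty$ as
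$x\to\infty$. For $\alpha<1$ it gives $\varphi(0^+)=\alpha-1/q\ge0$. The log-majorization in (3) gives
$\varphi\le0$. If $\alpha<1$, letting $x\to\infty$ shows that $2(1-\alpha)\ge\max\{1,(1-\alpha)q\}$. If
$\alpha>1$, letting $x\searrow0$ shows that $q\le2$.

{\it Sufficiency in (1).}\enspace
We use Lemma \ref{L-2.1} here and in (2). For $A,B>0$,
\begin{align}\label{F-3.3}
\tF_\alpha(A,B)\le I\iff G\le A^{2(\alpha-1)}\iff(A^{1/2}BA^{1/2})^\alpha\le A^{2\alpha-1}.
\end{align}
If $R_{\alpha,q}(A,B)\le I$ and $\alpha q\ge1$, then $A^{1/2}BA^{1/2}\le A^{2-1/\alpha}$. Raising this to the
power $\alpha<1$ gives \eqref{F-3.3}. This argument is that of \cite{JKT,Hi}.

{\it Proof of (2).}\enspace
Assume \eqref{F-3.3}, and let $c$ be the least number such that
\begin{align}\label{F-3.4}
B^{\alpha q_\alpha}\le cA^{(\alpha-1)q_\alpha}.
\end{align}
We show that \eqref{F-3.4} also holds with $c^\theta$ in place of $c$, for some $\theta<1$. Then $c\le1$, and
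raising \eqref{F-3.4} to the power $q/q_\alpha$ gives $R_{\alpha,q}(A,B)\le I$.

{\it Case $\alpha\le1/2$.}\enspace
By \eqref{F-3.4}, $A^{-1}\ge(c^{-1}B^{2\alpha})^{1/(2-2\alpha)}$. Hence
$A^{2(\alpha-1)}\ge G=A^{-1}\#_\alpha B\ge c^{-1/2}B^{2\alpha}$, and $\theta=1/2$ works.

{\it Case $1<\alpha\le2$.}\enspace
Put $\beta:=\alpha-1$. By \eqref{F-3.4}, $B\le c^{1/(2\alpha)}A^{\beta/\alpha}$ and
$B^{2\beta}\le c^{\beta/\alpha}A^{2\beta^2/\alpha}$. Hence
\[
B^{-1}\#_\beta A\ge c^{-(1-\beta)/(2\alpha)}A^{2\beta^2/\alpha}\ge c^{-1/2}B^{2\beta}.
\]
The identity $(ZZ^*)^\alpha=Z(Z^*Z)^\beta Z^*$ with $Z=A^{1/2}B^{1/2}$ gives $G=B(B^{-1}\#_\beta A)B$. So
again $A^{2(\alpha-1)}\ge G\ge c^{-1/2}B^{2\alpha}$.

{\it Case $\alpha>2$.}\enspace
Put $\gamma:=(\alpha-1)q_\alpha=3-2/\alpha>1$, and note that $\alpha q_\alpha=2+\alpha/(\alpha-1)$. The last
inequality of \eqref{F-3.3}, raised to the power $2/\alpha$, gives $BAB\le A^\gamma$. By \eqref{F-3.4},
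$B^{\alpha/(\alpha-1)}\le c^{1/\gamma}A$. Hence
$B^{\alpha q_\alpha}\le c^{1/\gamma}BAB\le c^{1/\gamma}A^\gamma$, and $\theta=1/\gamma$ works.
\end{proof}

\begin{remark}\label{R-3.4}\rm
The operator implications behind (2) are known inequalities of Furuta type, and we have only supplied direct
proofs. For $\alpha\le1/2$ the implication is derived from the grand Furuta inequality within the proof of
\cite[Theorem 3.6]{SWY}. For $\alpha>1$ it is a case of the Furuta inequality with negative powers \cite{Ta}. The
use of the identity for $(ZZ^*)^\alpha$ follows \cite{Fu}.
\end{remark}

Parts (2) and (3) match when $\alpha\le2$, and Appendix \ref{Sec-A} shows that (2) is also sharp when
$\alpha>2$. This settles \cite[Problem 3.8]{Hi}.

\subsection{The Log-Euclidean mean}\label{Sec-3.4}

For $A,B>0$ let $LE_\alpha(A,B):=\exp((1-\alpha)\log A+\alpha\log B)$. Since
$LE_\alpha(A^p,B^p)=LE_\alpha(A,B)^p$, we may again take $p=1$. Part (1) below answers
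\cite[Problem 3.20]{Hi}, and part (2) is \cite[Theorem 3.19]{Hi}.

\begin{corollary}\label{C-3.5}
Fix $p>0$.
\begin{itemize}
\item[(1)] For $\alpha>1$, $SG_{\alpha,p}\lm LE_\alpha$ fails on $\bM_2^{++}$.
\item[(2)] For $1/2<\alpha<1$, $LE_\alpha\lm\tSG_{\alpha,p}$ fails on $\bM_2^{++}$.
\end{itemize}
\end{corollary}

\begin{proof}
(1)\enspace
Araki's theorem and the Lie--Trotter formula give $LE_\alpha\lm R_{\alpha,q}$ for every $q>0$; see \cite{AH}.
So the log-majorization in (1) would contradict Theorem \ref{T-3.2}(1) for small $q$.

(2)\enspace
Take $A=\diag(1,x)$ and $B=P+\eps(I-P)$. Then
\[
\log\|LE_\alpha(A,B)\|\ge\<u,((1-\alpha)\log A+\alpha\log B)u\>=(1-\alpha)t\log x.
\]
If the log-majorization held, letting $\eps\searrow0$ would give
$x^{(1-\alpha)t}\le m(1)^{\alpha-1}m(2-2\alpha)$. By \eqref{F-3.1} this implies
$(1-\alpha)(\log x+x-1)\le x^{2-2\alpha}-1$, which is false for large $x$ since $2-2\alpha<1$.
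\end{proof}

\section{Concluding remarks}\label{Sec-4}

(1)\enspace
The table gives the exact condition for each comparison with the R\'enyi mean to hold in general.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}\hline
& $0<\alpha<1$ & $\alpha>1$ \\ \hline
$SG_{\alpha,p}\lm R_{\alpha,q}$ & $p/q\le\min\{\alpha,1-\alpha\}$ & $p/q\le\alpha$ \\ \hline
$R_{\alpha,q}\lm SG_{\alpha,p}$ & $p/q\ge\max\{\alpha,1-\alpha\}$ & never \\ \hline
$\tSG_{\alpha,p}\lm R_{\alpha,q}$ & $p/q\le\alpha$ & never \\ \hline
$R_{\alpha,q}\lm\tSG_{\alpha,p}$ & $\alpha\le1/2$ and $p/q\ge1/2$ &
$p/q\ge\max\bigl\{{1\over2},{\alpha(\alpha-1)\over3\alpha-2}\bigr\}$ \\ \hline
\end{tabular}
\end{center}

(2)\enspace
The saving over \cite{Hi} can be traced to the order of limits. There one expands in the angle first, and only
afterwards lets an eigenvalue tend to zero. If the matrix is made singular first, its fractional powers are scalar
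multiples of itself and nothing remains to be expanded. For instance, the inequality $\varphi\ge0$ for
\eqref{F-3.2} is exactly \cite[(3.16)]{Hi}, the outcome of the perturbation calculation there.

(3)\enspace
For $\alpha>2$ we have not determined the range in which $R_{\alpha,q}\lm\tSG_{\alpha,p}$ holds on
$\bM_2^{++}$ alone. Nor do we address whether $SG_{\alpha,p}$ increases with $p$ in the log-majorization order
for $0<\alpha<1$; see \cite[Problem 3.12]{Hi} and \cite{SWY}.

\appendix

\section{Sharpness of Theorem \ref{T-3.3}(2) for $\alpha>2$}\label{Sec-A}

This appendix is not needed for any of the theorems of \cite{Hi} reproved above. The matrices and the eigenvector
estimate are adapted from Vuong's counterexamples to reverse Araki type inequalities \cite[Section 2]{Vu}.

\begin{proposition}\label{P-A.1}
If $\alpha>2$ and $R_{\alpha,q}\lm\tSG_{\alpha,p}$ holds on $\bM_3^{++}$, then $q/p\le q_\alpha$.
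\end{proposition}

\begin{proof}
Take $p=1$. By continuity, $\|R_{\alpha,q}(A,B)\|\le\|\tF_\alpha(A,B)\|$ for all $3\times3$ matrices $A>0$ and
$B\ge0$. Consider the orthonormal vectors $f=(1,1,1)/\sqrt3$ and $v=(0,1,-1)/\sqrt2$. For $0<\eps<1$ put
\[
A^{-1}:=\diag(1,\eps,\eps/4),\qquad Y:=ff^*+\eps^{1/\alpha-2}vv^*,\qquad B:=A^{-1/2}YA^{-1/2}.
\]
Since $Y^\alpha=ff^*+\eps^{1-2\alpha}vv^*$, we have
$\|\tF_\alpha(A,B)\|=\|A^{1/2-\alpha}Y^\alpha A^{1/2-\alpha}\|\le2$.

With $e=(1,0,0)$, $g=(0,1,1/2)$ and $h=(0,1,-1/2)$,
\[
B=\tfrac13(e+\sqrt\eps\,g)(e+\sqrt\eps\,g)^*+\tfrac12\eps^{1/\alpha-1}hh^*.
\]
Let $\mu$ be the largest eigenvalue of $B$, and $z$ a corresponding real unit eigenvector with $\<h,z\>\ge0$.
As $\eps\searrow0$ we have $\eps^{1-1/\alpha}B\to hh^*/2$. Hence $\mu$ is of exact order $\eps^{1/\alpha-1}$,
and $z\to h/\|h\|$. The first coordinate of $Bz=\mu z$ reads $(3\mu-1)z_1=\sqrt\eps\,\<g,z\>$. Since
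$\<g,h\>\ne0$, it follows that $z_1^2$ is of exact order $\eps/\mu^2$. As $Ae=e$, there is a $\kappa>0$ such that,
for small $\eps$,
\[
2^q\ge\|R_{\alpha,q}(A,B)\|^q\ge\<e,B^{\alpha q}e\>\ge\mu^{\alpha q}z_1^2
\ge\kappa\,\eps^{1-(\alpha q-2)(\alpha-1)/\alpha}.
\]
The last exponent must therefore be nonnegative, which means $q\le q_\alpha$.
\end{proof}

\end{document}
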